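# Bounds on the energy spectra and fluxes of stirred rotating Bose-Einstein condensates in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long-time energy transfer in a harmonically trapped two-dimensional Bose-Einstein condensate (BEC) stirred by a localized rotating barrier. Simulations of this system have found positive kinetic energy fluxes and Kolmogorov-like spectra, notably when the final rotation frequency $\Omega_{\rm f}$ equals the trap frequency. At that frequency the conservation laws allow a constant energy input. We prove that the Gross-Pitaevskii dynamics does not. For every finite-energy initial state, every repulsive coupling and every $\Omega_{\rm f}$ up to and including the trap frequency, the energy is $O(t^{3/4})$, and the kinetic energy above wavenumber $k$ is $O(1+t^{3/4}/(1+k))$. The mean injected power and the mean incompressible and compressible fluxes therefore decay at least as $t^{-1/4}$. A monotone ramp from a ground state always gives a nonnegative net energy transfer, but it cannot sustain a constant-flux cascade.

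## I. Introduction

Since the work of Feynman [1] and Vinen [2], a basic question about quantum turbulence has been how far it reproduces the classical energy cascade. Nore et al. [3] made the question quantitative for the Gross-Pitaevskii (GP) equation by separating the incompressible and compressible kinetic energies. As the review of Bradley et al. [4] stresses, a power law alone does not establish a cascade, and the flux must also be examined. Direct cascades in homogeneous two-dimensional gases are the subject of recent experiments [5] and theory [6].

Less is known under rotation. Amette Estrada et al. [7] found numerically that rotation reduces the flux toward small scales. Sivakumar et al. [8] simulated a two-dimensional BEC spun up by a perturbed central barrier. For $0.8\le\Omega_{\rm f}\le1$, in units of the trap frequency, they reported $k^{-5/3}$ and $k^{-1}$ ranges and positive time-averaged fluxes. They identified a sustained forward cascade at $\Omega_{\rm f}=1$. The same diagnostics were later applied to merging condensates [9]. These results concern finite time windows.

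On the rigorous side, global existence is known for smooth potentials [10]. Arbunich et al. [11] showed that the rotating-frame energy controls the kinetic energy below the trap frequency. They also showed that, in an anisotropic trap rotating at a trap frequency, the mean momentum can grow linearly, so the kinetic energy can grow at least as $t^2$. Schwinte and Thomann [12] bounded spreading in the unforced lowest Landau level equation, where angular momentum is conserved. With a barrier at $\Omega_{\rm f}=1$, there is neither effective confinement nor conservation of angular momentum. We know of no earlier bound in this case better than the elementary $O(t)$, which permits a steady cascade.

In the present work we obtain a sublinear bound for the full model of Ref. [8], including its discontinuous barrier. We use no closure, weak-coupling limit or Landau level projection. The mechanism is that injected energy comes with angular momentum, which collisions must pass outward through thinly populated rings. We locate these moving rings by sliding parabolas, a device from the Alexandrov-Bakelman-Pucci method for elliptic equations (see Ref. [13]).

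Section II describes the model and the spectral quantities. Section III states and proves the results, and Sec. IV summarizes them. Two technical lemmas are proved in the appendices.

## II. Model and energy spectra

In oscillator units, the condensate in the plane obeys

$$
i\partial_t\psi=\big[H+V+g|\psi|^2-\Omega(t)L\big]\psi,\qquad H=\tfrac12(-\nabla^2+r^2),\quad L=-i\partial_\theta, \tag{1}
$$

with $g\ge0$, density $n=|\psi|^2$ and $\int n=1$. The frequency $\Omega(t)$ is Lipschitz. The ramp occupies $-T_r\le t\le0$, and $\Omega=\Omega_{\rm f}$ afterward.

The barrier satisfies $0\le V\le V_0$, vanishes for $r>R_B$, and has total variation at most $V_1$ on each circle about the origin. Both barriers of Ref. [8] qualify, because they have a bounded number of jumps on each circle.

The laboratory and rotating-frame energies are $E=\langle H+V\rangle+\frac g2\int n^2$ and $F=E-\Omega\langle L\rangle$. We assume that $E$ is initially finite. Then

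$$
\dot E=\Omega\frac{d\langle L\rangle}{dt},\qquad \dot F=-\dot\Omega\langle L\rangle,\qquad \frac{d\langle L\rangle}{dt}=\int V\partial_\theta n . \tag{2}
$$

The torque is at most $2V_0R_B\|\nabla\sqrt n\|_2$ in modulus, so $E$ is bounded on bounded time intervals.

Throughout, $\lesssim$ hides a constant depending only on $g$, $V_0$, $V_1$, $R_B$, $T_r$, $\sup|\Omega|$ and a bound on the initial energy. We may therefore compute with smooth barriers and Schwartz data, for which solutions are global and regular [10]. Indeed, removing a small central disc from $V$ and mollifying in $(\ln r,\theta)$ preserves the hypotheses. The approximate solutions converge in $L^2$ by the Strichartz estimates. The torque is weakly continuous in the energy space, so the usual lower semicontinuity and time reversal argument gives convergence in energy as well.

### A. Spectra and fluxes

Following Refs. [3, 8], we split $\mathbf u=\operatorname{Im}(\bar\psi\nabla\psi)/|\psi|$ into a divergence-free part $\mathbf u^i$ and a curl-free part $\mathbf u^c$, and set $\mathbf u^q=\nabla\sqrt n$. For $\nu\in\{i,c,q\}$, the energy above wavenumber $k$ is

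$$
E^\nu_>(k)=\int_k^\infty\varepsilon^\nu_{\rm kin}(k')\,dk'=\frac12\int_{|\mathbf k'|>k}|\tilde{\mathbf u}^\nu|^2\,d^2\mathbf k' .
$$

We consider three rates:

$$
\Phi^\nu(k)=-\frac d{dt}\int_{k_0}^k\varepsilon^\nu_{\rm kin}\,dk',\qquad \Phi_>^\nu(k)=\frac{dE_>^\nu(k)}{dt},\qquad \mathcal P=\dot E .
$$

The first is the flux of Ref. [8], with any lower limit $k_0\ge0$. It vanishes in a steady forced cascade, where injection balances transfer. Since Eq. (1) has no dissipation, such a cascade would instead appear as a positive limiting mean of $\Phi^\nu_>$ and of the power $\mathcal P$. An overbar denotes the mean over $[0,t]$.

## III. Analytical results

**Theorem.** *Let $0\le\Omega_{\rm f}\le1$. For all $t\ge1$ and $k\ge0$,*

$$
E+|\langle L\rangle|+\langle r^2\rangle\lesssim\min\{t^{3/4},(1-\Omega_{\rm f})^{-1}\}, \tag{3}
$$

$$
E^i_>(k)+E^c_>(k)\lesssim1+\frac{t^{3/4}}{1+k},\qquad E^q_>(0)\lesssim1 . \tag{4}
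$$

*Consequently,*

$$
|\overline{\mathcal P}|+|\overline{\Phi^\nu}(k)|\lesssim\min\Big\{t^{-1/4},\frac1{(1-\Omega_{\rm f})t}\Big\},\qquad |\overline{\Phi^\nu_>}(k)|\lesssim\frac1t+\frac{t^{-1/4}}{1+k}. \tag{5}
$$

*The constants are uniform in $k$ and $\Omega_{\rm f}$.*

The bound $(1-\Omega_{\rm f})^{-1}$ is the known coercivity estimate [11]. The new bounds are those that remain valid at $\Omega_{\rm f}=1$. We first settle the sign of the net transfer and then prove the theorem.

### A. Energy transfer from a ground state

The vortex-free and vortex-lattice states of Ref. [8] are both prepared as ground states. The following argument adapts the thermodynamic idea of passivity [14].

**Proposition.** *Suppose that $\psi(-T_r)$ minimizes $E-\Omega_0\langle L\rangle$, where $\Omega_0=\Omega(-T_r)\in[0,1)$. Let $\Omega$ be nondecreasing, with $\Omega(t)>\Omega_0$ for $t>-T_r$. Then neither $\langle L\rangle$ nor $E$ ever falls below its initial value.*

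*Proof.* Put $y(t)=(\Omega(t)-\Omega_0)^{-1}\int_{-T_r}^t\dot\Omega\langle L\rangle\,dt'$. Equation (2) and minimality give

$$
(\Omega-\Omega_0)(\langle L\rangle-y)=E-\Omega_0\langle L\rangle-F(-T_r)\ge0 .
$$

Hence $\langle L\rangle\ge y$ and $\dot y=\dot\Omega(\langle L\rangle-y)/(\Omega-\Omega_0)\ge0$. Since $y$ starts at the initial angular momentum, the first claim follows. Minimality then gives $\Delta E\ge\Omega_0\Delta\langle L\rangle\ge0$. ∎

### B. Transfer of angular momentum between rings

From now on $t\ge0$. Define

$$
A=H-\Omega_{\rm f}L+V,\qquad \boldsymbol\Pi=-i\nabla-\hat{\mathbf z}\times\mathbf r,\qquad M=L-r^2=(\hat{\mathbf z}\times\mathbf r)\cdot\boldsymbol\Pi .
$$

Since $H\pm L\ge1$, we have $A\ge1$, $A\ge(1-\Omega_{\rm f})H$ and $\frac12\boldsymbol\Pi^2=H-L\le2A$. Conservation of $F$ gives the bound $(1-\Omega_{\rm f})^{-1}$ in Eq. (3). With the diamagnetic inequality $|\nabla|\psi||\le|\boldsymbol\Pi\psi|$, it also gives

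$$
\|\nabla\sqrt n\|_2\le\|\boldsymbol\Pi\psi\|_2\le2\|A^{1/2}\psi\|_2\lesssim1 . \tag{6}
$$

Thus the angular mode $e^{im\theta}$ is tied to the radius $\sqrt m$. To make this precise, let $r^2>4\lambda\ge0$. If $m\ge r^2/2$, then $r^2\le4(m-\lambda)$. Otherwise $r^2\le4(m-r^2)^2/r^2$. Summing over modes,

$$
\int_{r^2>4\lambda}r^2n\le4\langle(L-\lambda)_+\rangle+4\|\boldsymbol\Pi\psi\|_2^2 . \tag{7}
$$

We will bound the first term on the right.

Fix a real $\eta\in C_c^\infty(0,1)$ with $\int\eta^4=1$. On the window $I=[s,s+1]$, put

$$
\Psi=\eta(t-s)\psi,\qquad N=(i\partial_t-A)\Psi,\qquad f_\sigma=e^{-\sigma A}f\quad(0\le\sigma\le1).
$$

Let $D_0f=|f|$, $D_1f=|f|+|\boldsymbol\Pi f|$ and $D_2f=D_1f+\sum_{a,b}|\Pi_a\Pi_bf|$. Then $|M^lf|\lesssim(1+r)^lD_lf$ for $l=0,1,2$.

We use the space-time norms

$$
[f]_r^4=\int_I\int_0^{2\pi}|f|^4\,d\theta\,dt,\qquad \|f\|_{\mathcal A}^4=\int_{\mathcal A}[f]_r^4\,r\,dr,\qquad \|f\|_{(d)}^2=\sum_{j\ge0}\|f\|^2_{\mathcal A_j},
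$$

where $\mathcal A_j=\{jd\le r<(j+1)d\}$. The plain norm $\|f\|=\|f\|_{(\infty)}$ is that of $L^4(I\times\mathbb R^2)$, while $\|f\|_2$ is the spatial $L^2$ norm.

**Lemma 1.** *The following hold uniformly in $s\ge0$, $d\ge1$, $0\le\sigma\le1$ and $l=0,1,2$.*

(a) $\|D_1\Psi_\sigma\|+\sigma^{1/2}(\|D_2\Psi_\sigma\|+\|A\Psi_\sigma\|)+\sigma^{l/2}\|D_lN_\sigma\|+\|\Psi_\sigma\|_{(d)}\lesssim1$.

(b) *If $\sigma\ge d^{-2}$, then $\|D_1\Psi_\sigma\|_{(d)}+\sigma^{1/2}\|D_2\Psi_\sigma\|_{(d)}\lesssim1$. If $\sigma\le d^{-2}$, then $d\|\Psi_\sigma-\Psi_{d^{-2}}\|_{(d)}\lesssim1$.*

(c) *For real radial $\chi$,*

$$
\Big|\frac d{dt}\|\chi\psi\|_2\Big|\lesssim\sup|\nabla\chi|,\qquad \|\chi\Psi\|\lesssim\inf_{I}\|\chi\psi\|_2+\sup(|\nabla\chi|+|\nabla^2\chi|).
$$

(d) $|\Psi_\sigma|\le e^{\sigma\nabla^2/2}|\Psi|$.

Collisions at radius $r$ change $\langle f(L)\rangle$ through the quantity

$$
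J_r[f]=\operatorname{Im}\int_I\int_0^{2\pi}\overline{f(L)\Psi}\,|\Psi|^2\Psi\,d\theta\,dt .
$$

It vanishes for affine $f$: the imaginary part of the integrand is zero for $f=1$ and a total $\theta$ derivative for $f(m)=m$.

**Lemma 2.** *For each $s\ge0$ and $d\ge1$ there are numbers $c_j\ge0$, with $\sum_jc_j\lesssim1$, such that*

$$
\int_{\mathcal A_j}\ \sup_{\lambda:\ |\lambda-r^2|\ge d(1+r)}\big|J_r[(\cdot-\lambda)_+]\big|\,r\,dr\le\frac{c_j}{d^2}\sup_\sigma\|(1+r)\Psi_\sigma\|_{\mathcal A_j}. \tag{8}
$$

For $\lambda\ge1$, the condition under the supremum holds whenever $|r-\sqrt\lambda|\ge d$. The lemmas are proved in Appendices A and B.

We will also use a standard multiplier bound. By M. Riesz's theorem and summation by parts, $b(L)$ acts on $L^p(d\theta)$, $1<p<\infty$, with norm at most $C_p(\sup|b|+\operatorname{Var}b)$.

### C. Angular momentum distribution at long times

Let $p_m(s)$ be the population of mode $m$, averaged in time with weight $\eta^4(t-s)$. The function

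$$
\varphi(\lambda,s)=\sum_m(m-\lambda)_+\,p_m(s)
$$

is convex, nonincreasing and 1-Lipschitz in $\lambda$. Also $\varphi(0,0)\lesssim1$, because $|L|\le H$.

Fix a final time $t_*$ and put $T=t_*^{3/4}$. We claim that, for a large constant $Y$ and all $T\ge16Y^2$,

$$
\varphi(\lambda,s)\le YT^2/\lambda\qquad(T\le\lambda\le T^2,\ \ 0\le s\le t_*). \tag{9}
$$

This holds strictly at $s=0$. By continuity, it suffices to assume Eq. (9) on an interval $[0,s_1]\subset[0,t_*]$ and recover it there with $CY^{2/3}$ in place of $Y$. No implicit constant below depends on $Y$.

**Step 1: contact points.** Fix $\Lambda\in[T,T^2]$ and set

$$
\rho=\sqrt\Lambda,\qquad h=\frac{YT^2}\Lambda,\qquad K=\frac{4h}{\Lambda^2},\qquad w=(K\rho)^{-1/3},\qquad W=\rho w .
$$

If $4Y\ge200^3$, then $1\le w\le\rho/200$. Define

$$
f_\lambda(m)=\frac1W\int_\lambda^{\lambda+W}(m-\lambda')_+\,d\lambda',\qquad \varphi_W(\lambda,s)=\sum_mf_\lambda(m)p_m(s),
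$$

$$
G(s)=\frac1\Lambda\int_{3\Lambda}^{4\Lambda}\max_{\lambda\ge\Lambda}\Big[\varphi_W(\lambda,s)-\frac K2(\lambda-a)^2\Big]da .
$$

Taking $\lambda=a$ shows that $G(s)\ge\varphi(5\Lambda,s)$. Moreover $G(0)\lesssim1$.

Let $\lambda(a)$ be the least maximizer, which we call a contact point. We have $0\le\varphi_W\le h$ for $\lambda\ge\Lambda$, while $K\Lambda^2/2=2h$. Hence $|\lambda(a)-a|<\Lambda$, and $2\Lambda<\lambda(a)<5\Lambda$. The maximum is Lipschitz in $s$, and for almost every $s$,

$$
G'(s)=\frac1\Lambda\int_{3\Lambda}^{4\Lambda}(\partial_s\varphi_W)(\lambda(a),s)\,da . \tag{10}
$$

Let $a_1<a_2$. Adding their two maximality inequalities gives $\lambda(a_1)\le\lambda(a_2)$. At a contact point $\partial_\lambda\varphi_W=K(\lambda-a)$, and $\partial_\lambda\varphi_W$ is nondecreasing. Therefore

$$
\lambda(a_2)-\lambda(a_1)\ge a_2-a_1 . \tag{11}
$$

In particular, contact points cannot concentrate in a narrow ring.

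**Step 2: contact points are thinly populated.** Let $\lambda=\lambda(a)$ and $2W\le\Delta\le\Lambda/2$. Maximality gives

$$
\varphi_W(\lambda+2\Delta)+\varphi_W(\lambda-2\Delta)-2\varphi_W(\lambda)\le4K\Delta^2 .
$$

Every mode contributes a nonnegative amount to the left side. A mode with $|m-\lambda|\le\Delta$ contributes at least $\Delta p_m/2$. Thus

$$
\sum_{|m-\lambda|\le\Delta}p_m\le8K\Delta .
$$

For $w\le d\le\rho/200$, take a radial cutoff $0\le\chi\le1$ that equals one on $|r-\sqrt\lambda|\le6d$, is supported in $|r-\sqrt\lambda|\le7d$, and has first and second derivatives $O(1/d)$. Choose $\Delta=70\rho d$. On the support of $\chi$, modes with $|m-\lambda|>\Delta$ satisfy $|m-r^2|\ge dr$. By Eq. (6),

$$
\int_I\eta^4\|\chi\psi\|_2^2\,dt\lesssim K\rho d+d^{-2}\lesssim d/w^3 .
$$

We apply Lemma 1(c) and then Lemma 1(d). The heat kernel has mass at most $e^{-d^2/2}$ beyond distance $d$, so

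$$
\sup_\sigma\|\Psi_\sigma\|_{\{|r-\sqrt\lambda|\le5d\}}\lesssim\alpha_d:=(d/w^3)^{1/2}. \tag{12}
$$

**Step 3: the barrier.** Since $H$ commutes with $L$,

$$
\partial_s\varphi_W(\lambda,s)=2g\int_0^\infty J_r[f_\lambda]\,r\,dr+2\operatorname{Im}\int_I\eta^2\langle f_\lambda(L)\Psi,V\Psi\rangle\,dt . \tag{13}
$$

For $r\le R_B$, the multiplier bound gives $[f_\lambda(L)\Psi]_r\lesssim[D_1\Psi]_r$. In the last term we may subtract from $V\Psi$ any trigonometric polynomial of degree below $\lambda$.

By Jackson's approximation theorem, the remainder can be bounded in $L^{4/3}(d\theta)$ by a constant times the modulus of continuity of $V\Psi$ at $1/\Lambda$. This modulus is $\lesssim\Lambda^{-3/4}\|D_1\Psi\|_{L^4(d\theta)}$, because

$$
\int|V(r,\theta+\vartheta)-V(r,\theta)|^{4/3}d\theta\le V_0^{1/3}V_1|\vartheta|,\qquad \sup_\theta|\Psi|\lesssim\|D_1\Psi\|_{L^4(d\theta)} .
$$

By Lemma 1(a), the barrier term in Eq. (13) is $O(\Lambda^{-3/4})$.

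**Step 4: collisions.** Let $d$ run through $w,2w,4w,\dots,d_*$, where $\rho/400<d_*\le\rho/200$. For $\lambda'\in[\lambda,\lambda+W]$ we have $|\sqrt{\lambda'}-\sqrt\lambda|\le w/2$. So Lemma 2 applies to $f_\lambda$ wherever $|r-\sqrt\lambda|\ge2d$. We divide the radii into three ranges.

*Remote radii, $|r-\sqrt\lambda|\ge4d_*$.* Equations (7) and (9), at level $T$, give $\inf_I\langle r^2\rangle\lesssim YT$. Lemma 1(c), with $\chi=(1+r^2)^{1/2}$, and Lemma 1(d) then give $\|(1+r)\Psi_\sigma\|\lesssim(YT)^{1/2}$. Summing Eq. (8) with $d=d_*$ bounds this range by $C(YT)^{1/2}/\Lambda$.

*Shells, $2d\le|r-\sqrt\lambda|<4d$.* By Eqs. (8) and (12), each shell contributes at most

$$
C\rho\,d^{-2}\alpha_d\sum_{j:\ \mathcal A_j\subset\{|r-\sqrt\lambda|\le5d\}}c_j . \tag{14}
$$

The numbers $c_j$ depend on $d$ and $s$, but not on $a$.

*Near radii, $|r-\sqrt\lambda|<2w$.* Here $|r^2-\lambda|\le10W$. Put $x=m-r^2$, and subtract from $f_\lambda$ its tangent at $x=0$, which leaves $J_r$ unchanged. Let $f_0$ agree with the result on $|x|\le11W$, fall linearly to zero at $|x|=22W$, and vanish beyond.

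Up to an affine function, $f_\lambda-f_0$ is a combination, with bounded coefficients, of four functions $(m-\lambda')_+$ with $\lambda'-r^2=\pm11W,\pm22W$. Lemma 2 bounds their contribution by Eq. (14) with $d=w$.

The remaining part has the form $f_0=x^2b(x)/W$, where $b$ has bounded size and variation. On $|x|\le11W$ this follows from

$$
b(x)=\int_0^1(1-\tau)\,\mathbf 1_{[\lambda,\lambda+W]}(r^2+\tau x)\,d\tau ,
$$

and on each outer interval $b$ is monotone. With $P$ the projection onto $|x|\le22W$,

$$
J_r[f_0]=W^{-1}\operatorname{Im}\iint\overline{b(M)MP\Psi}\;MP(|\Psi|^2\Psi)\,d\theta\,dt .
$$

Write $\Psi^\flat=\Psi_{w^{-2}}$ and $Z=[D_1\Psi^\flat]_r+w[\Psi-\Psi^\flat]_r$. In each factor, replace $\Psi$ by $\Psi^\flat$ and bound the error using $\|MP\|_{L^p\to L^p}\lesssim\rho w$. Since $|M(|u|^2u)|\le3|u|^2|Mu|$, Hölder's inequality gives

$$
|J_r[f_0]|\lesssim\frac\rho w\,Z^2\big([\Psi]_r+[\Psi^\flat]_r\big)^2 .
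$$

By Lemma 1(b), the numbers $c_j'=(\int_{\mathcal A_j}Z^4r\,dr)^{1/2}$, for annuli of width $w$, have bounded sum. As $\alpha_w=1/w$, Eq. (12) again gives a bound of the form (14), with $d=w$ and $c_j'$ in place of $c_j$.

**Step 5: averaging.** A given annulus occurs in Eq. (14) only for $\lambda$ in an interval of length $O(\rho d)$. By Eq. (11), this happens for a fraction $O(d/\rho)$ of the values of $a$. The shells and near radii therefore contribute to Eq. (10) at most

$$
C\sum_d\frac{\alpha_d}d=Cw^{-3/2}\sum_dd^{-1/2}\lesssim w^{-2}=\frac{(4h)^{2/3}}\Lambda .
$$

We integrate Eq. (10) over a time at most $t_*=T^{4/3}$ and use $T\le\Lambda\le T^2$:

$$
\varphi(5\Lambda,s)\lesssim1+T^{4/3}\Big[\frac{Y^{2/3}T^{4/3}}{\Lambda^{5/3}}+\frac{(YT)^{1/2}}\Lambda+\Lambda^{-3/4}\Big]\lesssim Y^{2/3}\frac{T^2}\Lambda .
$$

This covers $5T\le\lambda\le T^2$. For $T\le\lambda\le5T$, use $\varphi(\lambda,s)\le\varphi(5T,s)+4T$. We have recovered Eq. (9) with constant $CY^{2/3}$, which is smaller than $Y$ for large $Y$. The claim follows.

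### D. Energy spectra and fluxes at long times

Bounded times are covered by Eq. (2), so let $t=t_*$ be large. Combine Eqs. (7) and (9) at $s=t$. The first part of Lemma 1(c), with $\chi=(r-2\sqrt\lambda)_+$, transfers the bound from the time average to the instant $t$:

$$
\int_{r>4\sqrt\lambda}r^2n(t)\lesssim T^2/\lambda\qquad(T\le\lambda\le T^2). \tag{15}
$$

Taking $\lambda=T$ gives $\langle r^2\rangle\lesssim T$. Since $|\langle L\rangle|\le\langle r^2\rangle+\langle r^2\rangle^{1/2}\|\boldsymbol\Pi\psi\|_2$ and $E=F+\Omega_{\rm f}\langle L\rangle$, Eq. (3) follows.

For the spectra, write

$$
\mathbf u=\sqrt n\,\hat{\mathbf z}\times\mathbf r+\operatorname{Re}(\bar\psi\boldsymbol\Pi\psi)/|\psi| .
$$

The second term is bounded in $L^2$ by Eq. (6). Split the first with a smooth cutoff between $r=4\sqrt\lambda$ and $r=8\sqrt\lambda$. Equation (15) bounds the outer piece. By Eq. (6), the inner piece has gradient $O(\sqrt\lambda)$ in $L^2$, so its energy above $k$ is $O(\lambda/k^2)$. The Helmholtz decomposition is orthogonal at each wavevector, and hence

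$$
E^i_>(k)+E^c_>(k)\lesssim1+\frac{T^2}\lambda+\frac\lambda{k^2}.
$$

For $k\ge1$, choose $\lambda=T\min(k,T)$. For $k<1$, use Eq. (3). Together with Eq. (6), this proves Eq. (4).

Each mean rate in Eq. (5) is a difference of two of these energies divided by $t$. This completes the proof of the theorem. ∎

## IV. Summary and conclusions

We have bounded the energy transfer in the stirred condensate of Ref. [8] for all times and for every rotation frequency at which that work reports spectra and fluxes. A monotone ramp from a ground state never lowers the energy. The mean power and the mean fluxes nevertheless tend to zero, even at $\Omega_{\rm f}=1$. The positive averages found in finite windows therefore cannot persist at a fixed size, for any initial vortex configuration.

The theorem also restricts the meaning of the spectra. Suppose that a $k^{-5/3}$ range persists with amplitude bounded below, and write it in Kolmogorov's form $C_K|\overline{\mathcal P}|^{2/3}k^{-5/3}$. Equation (5) forces $C_K$ to grow at least as $t^{1/6}$, and at least as $t^{2/3}$ for fixed $\Omega_{\rm f}<1$. Such a range cannot obey Kolmogorov's law with a finite constant. In addition, the only growing term in Eq. (4) is the tail of a $k^{-2}$ envelope. The kinetic energy beyond $k=t^{3/4}$ stays bounded for all time.

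These are upper bounds, and we have not evaluated their constants. They neither derive nor exclude $k^{-5/3}$ or $k^{-1}$ fits in a fixed window of wavenumber and time. We do not know whether the exponent $3/4$ is sharp. The case $\Omega_{\rm f}>1$, where $F$ no longer yields Eq. (6), remains open.

## Appendix A: Proof of Lemma 1

The propagator of $H-\Omega_{\rm f}L$ is the oscillator propagator composed with a rotation. Its kernel has modulus $(2\pi|\sin t|)^{-1}$. The Strichartz estimate [15], with $V$ as a bounded perturbation, gives

$$
\|u\|\lesssim\|u(s)\|_2+\int_I\|(i\partial_t-A)u\|_2\,dt . \tag{A1}
$$

For radial $\chi$ we also have $|[A,\chi]u|\le(|\nabla\chi|+|\nabla^2\chi|)D_1u$.

**Linear estimates.** We first show that, for $l=0,1,2$ and $1\le d\le\infty$,

$$
\|D_le^{-itA}f\|_{(d)}\lesssim\|(1+A^{1/2}/d)A^{l/2}f\|_2,\qquad \|D_lf\|_{L^4(\mathbb R^2)}\lesssim\|A^{(l+1)/2}f\|_2 . \tag{A2}
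$$

For $l=0$, choose radial cutoffs $\chi_j$ equal to one within distance $3$ of $\mathcal A_j$, with bounded overlap and derivatives $O(1/d)$. Apply Eq. (A1) to $\chi_je^{-itA}f$, square, and sum over $j$. This proves the first estimate, including on the enlarged annuli. The second follows from the Sobolev and diamagnetic inequalities.

For $l=2$, let $S$ be a unit square with center $\mathbf c$, and let $S^*$ be its double. Uniformly in $\mathbf c$ and $\Omega_{\rm f}$,

$$
\|D_2f\|_{L^4(S)}\lesssim\|Af\|_{L^4(S^*)}+\|f\|_{L^4(S^*)} . \tag{A3}
$$

To see this, put $v=e^{-i\Omega_{\rm f}(\hat{\mathbf z}\times\mathbf c)\cdot\mathbf r}f$ and $\mu=1+\frac12(1-\Omega_{\rm f}^2)|\mathbf c|^2$. On $S^*$, the operator $A$ acts on $v$ as $-\frac12\nabla^2+\mu+O(1)\cdot\nabla+O(\mu^{1/2})$, and $\boldsymbol\Pi$ acts as $-i\nabla+O(\mu^{1/2})$. The standard interior estimate for $-\frac12\nabla^2+\mu$ controls $\nabla^2v$, $\mu^{1/2}\nabla v$ and $\mu v$, and absorbs the lower-order terms. This gives Eq. (A3). Summing it over lattice squares reduces $l=2$ to $l=0$.

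The case $l=1$ follows by complex interpolation. Apply it to the linear map that restricts $e^{-itA}f$ to the squares meeting each $\mathcal A_j$ and removes the phases $e^{i(\hat{\mathbf z}\times\mathbf c)\cdot\mathbf r}$. Its target is $\ell^2_jL^4_t\ell^4_SW^{l,4}(S)$. The fixed-time estimate is treated in the same way.

**The nonlinear source.** Equation (6) bounds $\psi$ in $L^{12}(\mathbb R^2)$. The Gagliardo-Nirenberg inequality therefore gives

$$
\|\psi\|_{L^\infty}^2\lesssim\|\psi\|_{L^{12}}^{3/2}\|\boldsymbol\Pi\psi\|_{L^4}^{1/2}\lesssim\|\boldsymbol\Pi\psi\|_{L^4}^{1/2}.
$$

The operator $A$ is a magnetic Schrödinger operator with nonnegative potential:

$$
A=\tfrac12(-i\nabla-\Omega_{\rm f}\hat{\mathbf z}\times\mathbf r)^2+\tfrac12(1-\Omega_{\rm f}^2)r^2+V .
$$

The product rule then gives $\|A^{1/2}(n\psi)\|_2\le3\|\psi\|_{L^\infty}^2\|A^{1/2}\psi\|_2$. Duhamel's formula and Eq. (A2) yield $\|D_1\psi\|\lesssim1+\|D_1\psi\|^{1/2}$, so $\|D_1\psi\|\lesssim1$. Since $N=i\eta'\psi+g\eta n\psi$,

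$$
\int_I\big(\|\psi\|_{L^\infty}^8+\|A^{1/2}N\|_2^4\big)\,dt\lesssim1 . \tag{A4}
$$

**Conclusion.** We have $\Psi_\sigma(t)=-i\int_s^te^{-i(t-t')A}N_\sigma(t')\,dt'$. Parts (a) and (b) follow from Eqs. (A2) and (A4) and the spectral bounds

$$
\|A^{l/2}e^{-\sigma A}\|_{2\to2}\lesssim\sigma^{-l/2},\qquad \big\|(A^{-1/2}+d^{-1})(e^{-\sigma A}-e^{-A/d^2})\big\|_{2\to2}\le\frac2d\quad(\sigma\le d^{-2}).
$$

The continuity equation and Eq. (6) give the first estimate in (c). For the second, apply Eq. (A1) to $\chi\psi$, whose source is $gn\chi\psi-[A,\chi]\psi$, and use the first estimate and Eq. (A4). Part (d) is the diamagnetic inequality for the heat semigroup [16]. ∎

## Appendix B: Proof of Lemma 2

We use Calderón's commutator theorem [17] in the form

$$
\big\|[\,|L|,v\,]u\big\|_{L^{4/3}(d\theta)}\lesssim\|\partial_\theta v\|_{L^2(d\theta)}\|u\|_{L^4(d\theta)} . \tag{B1}
$$

The theorem on the line implies this periodic version, because the kernels $1/(\pi\theta^2)$ and $1/(4\pi\sin^2(\theta/2))$ differ by a bounded function on $|\theta|\le\pi$. Equation (B1) also holds for $(L-\lambda)_+$ and $(\lambda-L)_+$, uniformly in $\lambda$. For integer $\lambda$, shift the mode index and use $[L,v]=-i\partial_\theta v$. Other values of $\lambda$ give convex combinations of the two neighboring integer cases.

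**Preliminary bounds.** On each circle, let $Q$ project onto $|m-r^2|>d(1+r)/4$. Put $X_1=dQ$ and $X_2=(1+r)^{-1}MQ$. The multiplier bound gives

$$
[X_1f]_r\lesssim[X_2f]_r\lesssim\min\{[D_1f]_r,\ d^{-1}[D_2f]_r\},\qquad [X_1f]_r\lesssim d\,[f]_r .
$$

With $\gamma=\min\{1,d^{-1}\sigma^{-1/2}\}$, Lemma 1 implies

$$
\|X_2\Psi_\sigma\|+\|X_1\Psi_\sigma\|_{(d)}+\sigma^{1/2}\|X_2N_\sigma\|\lesssim\gamma . \tag{B2}
$$

For the middle term with $\sigma<d^{-2}$, add and subtract $\Psi_{d^{-2}}$. We will sum over annuli using Hölder's inequality in the form

$$
\sum_j\|f_1\|_{\mathcal A_j}\|f_2\|_{\mathcal A_j}\|f_3\|_{\mathcal A_j}\le\|f_1\|\,\|f_2\|\,\|f_3\|_{(d)} . \tag{B3}
$$

**Decomposition.** Let $\delta=|\lambda-r^2|\ge d(1+r)$. Take $\kappa=(L-\lambda)_+$ if $\lambda>r^2$, and $\kappa=(\lambda-L)_+$ otherwise. The two differ by an affine function of $L$, so they give the same $J_r$.

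Let $Q'$ project onto $|m-r^2|>\delta/4$, and put $P'=1-Q'$. Uniformly in $\lambda$,

$$
[\kappa f]_r\lesssim(1+r)[X_2f]_r,\qquad [Q'f]_r\lesssim d^{-1}[X_1f]_r .
$$

With $u_0=P'\Psi$ and $u_1=Q'\Psi$, we have $\kappa\Psi=\kappa u_1$ and

$$
|\Psi|^2\Psi=|u_0|^2u_0+2|u_0|^2u_1+u_0^2\bar u_1+O\big(|u_1|^2(|u_0|+|u_1|)\big).
$$

The first term has modes within $3\delta/4$ of $r^2$, so it does not contribute to $J_r$. The second gives the commutator $[\kappa,|u_0|^2]$. We bound it by Eq. (B1), using $|\partial_\theta|u_0|^2|\le2|u_0||Mu_0|$. Hölder's inequality handles the last term. Together these two contribute at most

$$
C(1+r)d^{-2}[D_1\Psi]_r[X_1\Psi]_r^2[\Psi]_r .
$$

This expression is independent of $\lambda$. By Eqs. (B2) and (B3), its integral over $\mathcal A_j$ has the form required in Eq. (8).

**The pair term.** The term $u_0^2\bar u_1$ has no commutator cancellation. We integrate it by parts in time, in the spirit of the normal form method [18]. Define

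$$
\mathcal B(f_1,f_2,f_3)=\iint\overline{\kappa f_1}\;\overline{Q'f_2}\;(P'f_3)(P'\Psi_\sigma)\,d\theta\,dt,\qquad \beta(\sigma)=\mathcal B(\Psi_\sigma,\Psi_\sigma,\Psi_\sigma).
$$

The remaining contribution to $J_r$ is $\operatorname{Im}\beta(0)$. Uniformly in $\lambda$,

$$
|\mathcal B(f_1,f_2,f_3)|\lesssim(1+r)d^{-1}[X_2f_1]_r[X_1f_2]_r[f_3]_r[\Psi_\sigma]_r . \tag{B4}
$$

We have $\partial_\sigma\Psi_\sigma=-A\Psi_\sigma$ and $A\Psi_\sigma=i\partial_t\Psi_\sigma-N_\sigma$. Differentiate $\beta$, substitute the second identity in the two conjugated factors, and integrate by parts in $t$. There are no boundary terms, because $\eta$ has compact support. The result is

$$
\beta'=-4\mathcal B(\Psi_\sigma,\Psi_\sigma,A\Psi_\sigma)-2\mathcal B(\Psi_\sigma,\Psi_\sigma,N_\sigma)+\mathcal B(N_\sigma,\Psi_\sigma,\Psi_\sigma)+\mathcal B(\Psi_\sigma,N_\sigma,\Psi_\sigma).
$$

Apply Eq. (B4) to each term, integrate over $\mathcal A_j$, and extract the factor $d^{-1}\sup_\sigma\|(1+r)\Psi_\sigma\|_{\mathcal A_j}$. By Eqs. (B2), (B3) and Lemma 1(a), the remaining triple products sum over $j$ to $O(\sigma^{-1/2}\gamma^2)$. Here the norm $\|\cdot\|_{(d)}$ is placed on $X_1\Psi_\sigma$ in the first three terms, and on the third argument $\Psi_\sigma$ in the last.

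For $\beta(1)$, the corresponding sum is $O(d^{-2})$. Finally,

$$
|\beta(0)|\le|\beta(1)|+\int_0^1|\beta'|\,d\sigma,\qquad \int_0^1\sigma^{-1/2}\gamma^2\,d\sigma\le\frac4d .
$$

This supplies the second factor $d^{-1}$ and proves Eq. (8). ∎
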